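\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\clN}{\mathcal{N}}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}

\begin{document}

\title[Three Newton Polynomials]{A Short Proof that Three Newton Polynomials
Generate the Symmetric Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Newton polynomial, symmetric function, trinomial, specialization,
prime characteristic}
\subjclass[2010]{05E05, 12F20, 12E10}

\begin{abstract}
Let $a>b>c$ be positive integers with $(a,b,c)=1$. The power sums $x^a+y^a$,
$x^b+y^b$, $x^c+y^c$ generate the field of symmetric rational functions in
$x,y$, as long as the characteristic divides none of $a,b,c,a-b,a-c,b-c$. This
is a theorem of Dvornicich and Zannier in characteristic zero, and of Monge in
prime characteristic. We give a short proof covering both cases.

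The proof needs no irreducibility theorem and no computation of a Galois group.
We specialize a single trinomial, and observe that its roots can collide only
two at a time.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $p\geq 0$ and two indeterminates $x,y$. We
write $F=k(x,y)$, and $S$ for the subfield fixed by the exchange of $x$ and $y$,
so that $[F:S]=2$. Given integers $a>b>c>0$, we put
\begin{equation*}
 N_m \ =\ x^m+y^m,\qquad \clN_{a,b,c}\ =\ k(N_a,N_b,N_c)\ \subseteq\ S.
\end{equation*}

For $p=0$, the equality $\clN_{a,b,c}=S$ under the condition $(a,b,c)=1$ was
conjectured by Mead and Stein \cite{MS} and proved by Dvornicich and Zannier
\cite{DZ03}, who used the Riemann Existence Theorem to find the Galois group of
a determinantal equation. They later treated any number of variables in
\cite{DZ09}. Monge \cite{Monge} obtained the equality for primes $p$ dividing
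neither the indices nor their differences, and showed by examples that the
condition on the differences cannot simply be dropped. He starts from the same
determinant and proves that its Schur factor is irreducible, by an
Eisenstein-type argument in one case and by the smoothness of a plane curve in
the other. From this he builds a field automorphism that leads to a
contradiction.

We keep the first step of those proofs, namely the differentiation that produces
the determinantal equation, and prove it again in Proposition~\ref{prop:plane}.
All the remaining steps are replaced by the following observation. If $(z,w)$ is
conjugate to $(x,y)$ over $\clN_{a,b,c}$, then $x,y,z,w$ are roots of one
trinomial, and
\begin{equation*}
 y^m-w^m\ =\ z^m-x^m,\qquad\text{for }m=a,b,c.
\end{equation*}
So when $z$ is made to collide with $x$, the roots $y$ and $w$ have to collide
too. The trinomial admits so few collisions that the two pairs must be the same.

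Specializing a trinomial so that it acquires a double root is a classical way of
finding a transposition in its Galois group; for these groups see Uchida
\cite{Uchida}, Smith \cite{Smith} and Cohen \cite{Cohen}. We borrow that device
and apply it directly to the displayed equations, without using any result of
those papers.

\section{Preliminary results}

Two textbook facts will be taken for granted.
\begin{enumerate}
\item[(i)] A finitely generated field extension $L/K$ is separable algebraic if
 and only if the only derivation of $L$ vanishing on $K$ is zero. In that case
 every derivation of $K$ extends to $L$ (see \cite[Sec.~5, chap.~VIII]{Lang}).
\item[(ii)] A homomorphism from a commutative ring $R$ to an algebraically
 closed field extends to every ring containing $R$ and integral over it (see
 \cite[Sec.~3, chap.~VII]{Lang}).
\end{enumerate}

Let $\bar F$ be an algebraic closure of $F$, and let $\bar k$ be the algebraic
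closure of $k$ inside it. For $u\in\bar F$ put $v(u)=(u^a,u^b,u^c)\in\bar F^3$.

\begin{prop}\label{prop:plane}
Suppose that $a,b,c$ are nonzero in $k$. Then $F/\clN_{a,b,c}$ is finite and
separable. If $z,w$ are the images of $x,y$ under an embedding $F\to\bar F$ over
$\clN_{a,b,c}$, then $v(x),v(y),v(z),v(w)$ span a space of dimension at most $2$
over $\bar F$.
\end{prop}

\begin{proof}
A derivation $D$ of $F$ that vanishes on $\clN_{a,b,c}$ satisfies
$x^{m-1}Dx+y^{m-1}Dy=0$ for $m=a,b$. This linear system has nonzero determinant,
so $D=0$, and the first claim follows from (i).

In particular $z,w$ are separable over $\clN_{a,b,c}$, hence over $F$, and
$\partial/\partial x$ extends to $F(z,w)$. Applying it to $x^m+y^m=z^m+w^m$ for
$m=a,b,c$, and multiplying by $x/m$, we find
\begin{equation*}
 v(x)\ =\ \frac{x}{z}\frac{\partial z}{\partial x}\,v(z)
        +\frac{x}{w}\frac{\partial w}{\partial x}\,v(w).
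\end{equation*}
In the same way $\partial/\partial y$ shows that $v(y)$ lies in the span of
$v(z)$ and $v(w)$.
\end{proof}

\section{The main result}

\begin{prop}[Dvornicich--Zannier for $p=0$, Monge for $p>0$]\label{prop:main}
Let $a>b>c$ be positive integers with $(a,b,c)=1$, such that none of
$a,b,c,a-b,a-c,b-c$ is zero in $k$. Then $\clN_{a,b,c}=S$.
\end{prop}

\begin{proof}
Let $z,w$ be the images of $x,y$ under an embedding $F\to\bar F$ over
$\clN_{a,b,c}$. It suffices to show that $\{z,w\}=\{x,y\}$. Indeed there are
then at most two such embeddings, so $[F:\clN_{a,b,c}]\leq 2=[F:S]$ by
separability.

The ratio $z/w$ is the image of $x/y$, so it is not in $\bar k$, and $z/x$,
$w/x$ cannot both be in $\bar k$. Exchanging $z$ and $w$ if necessary, we may
assume that $z/x$ is transcendental over $\bar k$. Put
\begin{equation*}
 t=z/x,\qquad r=y/x,\qquad s=w/x.
\end{equation*}
The equations $x^m+y^m=z^m+w^m$ become
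\begin{equation}\label{eq:diff}
 r^m-s^m\ =\ t^m-1,\qquad\text{for }m=a,b,c,
\end{equation}
and in particular $r\neq s$.

Let $A=a-c$ and $B=b-c$, so that $A$, $B$ and $A-B$ are nonzero in $k$. After
rescaling the vectors and the coordinates, Proposition~\ref{prop:plane} says
that the vectors $(u^A,u^B,1)$ for $u=1,t,r,s$ span a space of dimension at most
$2$. In other words the four points $(u^A,u^B)$ are collinear. Writing the
equation of the line through the first two, we see that $1,t,r,s$ are roots of
the monic trinomial
\begin{equation*}
 f(U)\ =\ U^A-1-\lambda\,(U^B-1),\qquad
 \lambda\ =\ \frac{t^A-1}{t^B-1}\ =\ \frac{1+t+\dots+t^{A-1}}{1+t+\dots+t^{B-1}}.
\end{equation*}

\subsection{Specialization at \texorpdfstring{$t=1$}{t=1}}
Factor $f(U)=\prod_{i=1}^A(U-u_i)$ over $\bar F$. Since $t$ is transcendental
and $B\neq0$ in $k$, evaluation at $t=1$ is a homomorphism of $\bar k$-algebras
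$\bar k[t,\lambda]\to\bar k$, and it sends $\lambda$ to $A/B$. The $u_i$ are
integral over $\bar k[t,\lambda]$, so by (ii) it extends to a homomorphism
$\varphi:\bar k[t,\lambda,u_1,\dots,u_A]\to\bar k$. The image of $f$ is
\begin{equation}\label{eq:g}
 g(U)\ =\ U^A-1-\frac{A}{B}\,(U^B-1)\ =\ \prod_{i=1}^A\bigl(U-\varphi(u_i)\bigr),
\end{equation}
and we have
\begin{equation*}
 g(0)\ =\ \frac{A-B}{B}\ \neq\ 0,\qquad g'(U)\ =\ A\,U^{B-1}\,(U^{A-B}-1).
\end{equation*}
The nonzero roots of $g'$ are simple, so $g$ has no root of multiplicity three
or more. By \eqref{eq:g}, \emph{at most two roots of $f$ can have the same image
under $\varphi$}.

\subsection{Conclusion}
Applying $\varphi$ to \eqref{eq:diff} gives $\varphi(r)^m=\varphi(s)^m$ for
$m=a,b,c$. Both $\varphi(r)$ and $\varphi(s)$ are roots of $g$, hence nonzero,
and since $(a,b,c)=1$ they are equal. Call their common value $\zeta$.

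As $r\neq s$, \eqref{eq:g} shows that $\zeta$ is a multiple root of $g$. From
$g'(\zeta)=0$ we get $\zeta^A=\zeta^B$, and then $g(\zeta)=0$ reads
$(1-A/B)(\zeta^B-1)=0$. Thus $\zeta^A=\zeta^B=1$, and $f(\zeta U)=f(U)$. It
follows that $\zeta$ and $\zeta t$ are two distinct roots of $f$, both sent to
$\zeta$ by $\varphi$. The same is true of $r$ and $s$, and therefore
\begin{equation*}
 \{r,s\}\ =\ \{\zeta,\zeta t\}.
\end{equation*}
Since $r=y/x$ is not in $\bar k$, we must have $r=\zeta t$ and $s=\zeta$. Now
\eqref{eq:diff} says that $\zeta^m(t^m-1)=t^m-1$ for $m=a,b,c$, so $\zeta=1$.
Hence $r=t$ and $s=1$, that is, $z=y$ and $w=x$.
\end{proof}

The proof also shows the role of each hypothesis on the characteristic. The
conditions on $a,b,c$ serve only for Proposition~\ref{prop:plane}. The condition
on $b-c$ lets us evaluate $\lambda$ at $t=1$, and those on $a-c$ and $a-b$
control the multiple roots of $g$. For comparison, take $p$ an odd prime and
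$(a,b,c)=(p^3+1,p+1,1)$, one of the triples for which $\clN_{a,b,c}\neq S$ by
\cite[Sec.~5]{Monge}. Here $\lambda=(t-1)^{p^3-p}$ and $f$ specializes to
$(U-1)^{p^3}$. All the roots collide at once, and the collision of $r$ with $s$
no longer identifies them.

\begin{thebibliography}{Mon09}

\bibitem[Coh80]{Cohen}
S.~D. Cohen, \emph{The Galois group of a polynomial with two indeterminate
coefficients}, Pacific J. Math. \textbf{90} (1980), no.~1, 63--76.

\bibitem[DZ03]{DZ03}
R.~Dvornicich and U.~Zannier, \emph{Solution of a problem about symmetric
functions}, Rocky Mountain J. Math. \textbf{33} (2003), no.~4, 1279--1287.

\bibitem[DZ09]{DZ09}
R.~Dvornicich and U.~Zannier, \emph{Newton functions generating symmetric fields
and irreducibility of Schur polynomials}, Adv. Math. \textbf{222} (2009),
1982--2003.

\bibitem[Lan02]{Lang}
S.~Lang, \emph{Algebra}, revised third ed., Graduate Texts in Mathematics,
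vol.~211, Springer, New York, 2002.

\bibitem[Mon09]{Monge}
M.~Monge, \emph{Generation of the symmetric field by Newton polynomials in prime
characteristic}, arXiv:0903.3192 (2009).

\bibitem[MS98]{MS}
D.~G. Mead and S.~K. Stein, \emph{Some algebra of Newton polynomials}, Rocky
Mountain J. Math. \textbf{28} (1998), no.~1.

\bibitem[Smi77]{Smith}
J.~H. Smith, \emph{General trinomials having symmetric Galois group}, Proc.
Amer. Math. Soc. \textbf{63} (1977), 208--212; erratum, \textbf{77} (1979), 298.

\bibitem[Uch70]{Uchida}
K.~Uchida, \emph{Galois group of an equation $X^n-aX+b=0$}, T\^ohoku Math. J.
(2) \textbf{22} (1970), 670--678.

\end{thebibliography}

\end{document}
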